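\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{introcor}[thm]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand\OO{{\mathcal O}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cT{{\mathcal T}}
\newcommand\cW{{\mathcal W}}
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\ol{\overline}
\newcommand\reg{{\mathrm{reg}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
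\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\title{Logarithmic tensors and a theorem of Kawamata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth $n$-fold with log-Kodaira dimension $0$ and log-irregularity $n$ has birational quasi-Albanese map, proper in codimension $1$. We extend this to arbitrary log-irregularity. After removing the zeros of the pluricanonical form and passing to a finite \'etale cover, all logarithmic symmetric differentials come from a fibration, surjective in codimension $1$, onto a torus bundle over an abelian variety. We also find, for every Schur functor, the exact number of logarithmic tensors that forces the variety to be a finite quotient of a quasi-abelian variety in codimension $1$. The proofs use the recently established existence of good minimal models.
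\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a smooth complex quasi-projective variety of dimension $n\ge 2$. Write $V=X_0\setminus D_0$, with $X_0$ smooth projective and $D_0$ a simple normal crossings (snc) divisor. A \emph{logarithmic tensor} on $V$ is a global section of $\Omega^1_{X_0}(\log D_0)^{\otimes m}$ for some $m\ge1$. This notion is independent of $X_0$, and so are:
\begin{itemize}[label=-]
\item the \emph{log-Kodaira dimension} $\ol\kappa(V):=\kappa(X_0,K_{X_0}+D_0)$;
\item the numbers $\ol P_\lambda(V):=h^0(X_0,S_\lambda\Omega^1_{X_0}(\log D_0))$, where $S_\lambda$ is a Schur functor. The simplest is the \emph{log-irregularity} $\ol q(V)=\ol P_{(1)}(V)$.
\end{itemize}
If $\ol\kappa(V)=0$, all nonzero logarithmic pluricanonical forms have the same zero set in $V$. We call its complement $V^\circ$.

Our starting point is the following result on the quasi-Albanese morphism $a_V\colon V\to A(V)$. The last assertion was conjectured by Iitaka and is the main theorem of Mendes Lopes, Pardini and Tirabassi \cite{MPT}, with an addendum joint with Fujino. The rest is \cite[Theorem 28]{Ka}.

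\begin{thm*}[\cite{Ka}, \cite{MPT}]
If $\ol\kappa(V)=0$, then $a_V$ is dominant with irreducible general fibre. If moreover $\ol q(V)=n$, then $a_V$ is birational, and it is proper over the complement of a closed subset of codimension $\ge2$.
\end{thm*}

Another proof is in \cite{CDY}, a quasi-K\"ahler version in \cite{JL}, and effective versions in \cite{BT}. Zhu \cite{Zh1,Zh2} treats log canonical pairs and studies $a_V$ also when $\ol q(V)<n$. These statements concern $1$-forms, and are empty when $\ol q(V)=0$. In this paper we drop the assumption on $\ol q(V)$ and work with tensors of any degree.

The \emph{support} of a tensor $\tau\in E^{\otimes m}$ is the smallest subspace $W$ of the vector space $E$ with $\tau\in W^{\otimes m}$. A \emph{transvection} is a unipotent $g\in GL(E)$ such that $g-1$ has rank one. We call $\tau$ \emph{rigid} if every transvection that fixes $\tau$ is the identity on $W$. Every symmetric tensor is rigid (Lemma \ref{lm:rigid}). A tensor field is rigid if its value at a general point is. Finally, a \emph{torus bundle} is a principal $\Gm^r$-bundle over an abelian variety. Quasi-abelian varieties are the torus bundles with zero Chern classes.

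\begin{thm}\label{thm:A}
Assume $\ol\kappa(V)=0$. Then there are a finite \'etale Galois cover $V'\to V^\circ$ with group $\Gamma$, a torus bundle $N$ on which $\Gamma$ acts, and an equivariant morphism $b\colon V'\to N$ such that:
\begin{enumerate}[label=(\roman*)]
\item $b$ has irreducible general fibre, it is smooth in codimension $1$, and $N\setminus b(V')$ has codimension $\ge2$;
\item every rigid logarithmic tensor on $V'$, in particular every logarithmic symmetric differential, is the pull back of a logarithmic tensor on $N$;
\item if $\dim N=n$, then $b$ is an open immersion.
\end{enumerate}
\end{thm}

Theorem \ref{thm:A} allows us to replace the condition $\ol q(V)>n-1$ by an inequality for any single $\ol P_\lambda$. Let $c_\lambda(n)$ be the dimension of the subspace of $S_\lambda\C^n$ fixed by a transvection. For symmetric and exterior powers one has
\[
c_{(m)}(n)=\binom{m+n-2}{m},\qquad c_{(1^k)}(n)=\binom nk-\binom{n-2}{k-1}.
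\]

\begin{thm}\label{thm:B}
Assume $\ol\kappa(V)=0$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $V$ has a logarithmic tensor whose general value is fixed by no transvection, for instance one symmetric differential with support of dimension $n$. Then
\[V^\circ\cong (N\setminus Z)/\Gamma,\]
where $N$ is a torus bundle, $Z$ is closed of codimension $\ge2$, and $\Gamma$ is a finite group of automorphisms of $N$ acting freely on $N\setminus Z$.
\item If $\ol P_\lambda(V)>c_\lambda(n)$ for some $\lambda$, the same holds with $N$ quasi-abelian.
\item If this inequality holds for $S_\lambda=\bigwedge^k$, one can also take $\Gamma$ cyclic of order $d\in\{1,2,3,4,6\}$, with $d$ dividing $k$.
\end{enumerate}
\end{thm}

The case $k=1$ is the theorem of \cite{MPT}. Both theorems are optimal. The bound $c_\lambda(n)$ is sharp for all $\lambda$ and $n$, Theorem \ref{thm:A}(ii) fails for every non-rigid type of tensor, and torus bundles that are not quasi-abelian do occur in Theorem \ref{thm:B}(i). See \S\ref{sub:ex}.

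\begin{introcor}\label{cor:C}
Assume $\ol\kappa(V)=0$.
\begin{enumerate}[label=(\roman*)]
\item $V^\circ$ has a nonzero logarithmic symmetric differential if and only if some finite \'etale cover of $V^\circ$ has positive log-irregularity.
\item If $V$ is affine and satisfies the hypothesis of Theorem \ref{thm:B}(i) or (ii), then $V^\circ$ is a finite \'etale quotient of $\Gm^n$.
\end{enumerate}
\end{introcor}

When there is no boundary, results of this kind follow from the Bochner principle and the Beauville--Bogomolov decomposition. See \cite{Kob,GGK} for symmetric differentials and \cite{Du} for rigid geometric structures. Both tools fail for open varieties \cite{CG,BFPT}. Torus bundles appear in \cite{DL}, where the logarithmic tangent bundle is assumed to be numerically flat. Our main task is to prove such a flatness property for the support of a rigid tensor, which may have any rank. We apply the Bochner principle only on a minimal stratum of the boundary, and carry the information back by a constant rank argument. The idea that the absence of rank one symmetries makes a differential system of finite type is classical; see \cite{Sp}.

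\medskip
\noindent{\bf On the use of abundance.} We need the following statement:
\begin{equation}\label{eq:ab}\tag{$*$}
\text{if $\ol\kappa(V)=0$, then $K_{X_0}+D_0$ has numerical dimension $0$.}
\end{equation}
It follows from the theorem that a projective log canonical pair with pseudo-effective log canonical divisor has a good minimal model (\cite{OA}, \cite[Theorem 1.1]{HJL}). These are recent preprints. They are used only in Lemma \ref{lm:model}. If one assumes numerical dimension $0$ from the start, our proofs depend on published results alone.

\medskip
\noindent{\bf Notation.} The ground field is $\C$, and the terminology for pairs is that of \cite{KM}. An open set is \emph{big} if its complement has codimension $\ge2$. A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties that is \'etale in codimension $1$. By purity it is \'etale over the smooth locus.

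\section{Preliminaries}

We collect the linear algebra of rigid tensors in \ref{sub:rigid} and some facts on torus bundles in \ref{sub:torus}. In \ref{sub:CY} and \ref{sub:cat} we introduce the models and the category of bundles used in the proof.

\subsection{Rigid tensors}\label{sub:rigid}
Let $\dim E\ge2$ and let $\tau\in E^{\otimes m}$ have support $W$. For $\xi\in E$ and $v\in E^*$, the endomorphism $\xi\otimes v$ of $E$ acts on $E^{\otimes m}$ as a derivation, and it kills $\tau$ if $v|_W=0$. The transvections are the maps $1+\xi\otimes v$ with $\xi,v\neq0$ and $v(\xi)=0$. Such a map fixes $\tau$ exactly when $(\xi\otimes v)\tau=0$.

For $\phi\in(E^*)^{\otimes m}$, the bilinear form $(\xi,v)\mapsto\langle\phi,(\xi\otimes v)\tau\rangle$ is an element $\sigma_\tau(\phi)$ of $E^*\otimes W$. Put $R:=\Sym E^*$ and
\[
Q_\tau:=(R\otimes W)/R\cdot\operatorname{im}\sigma_\tau .
\]
This is a graded $R$-module, generated by its degree zero part $W$.

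\begin{lm}\label{lm:rigid}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\tau$ is rigid;
\item if $(\xi\otimes v)\tau=0$ and $\xi\ne0$, then $v|_W=0$;
\item $Q_\tau$ is finite dimensional.
\end{enumerate}
Symmetric tensors are rigid. A tensor is fixed by no transvection if and only if it is rigid and $W=E$.
\end{lm}

\begin{proof}
If $v(\xi)\neq0$, then $\xi\otimes v$ is a multiple of a projection, and its kernel on $E^{\otimes m}$ is $(\ker v)^{\otimes m}$. So (b) only needs checking when $v(\xi)=0$, and then it is (a). The fibre of $Q_\tau$ at $\xi\in E=\Spec R$ is dual to $\{v\in W^*:(\xi\otimes v)\tau=0\}$. Thus (b) says that $Q_\tau$ is supported at the origin, which is (c).

If $\tau$ is symmetric, then $(\xi\otimes v)\tau$ is the product of polynomials $\xi\cdot\partial_v\tau$, so (b) holds. For the last claim, note that a proper subspace of $E$ is fixed pointwise by some transvection.
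\end{proof}

\subsection{Torus bundles}\label{sub:torus}
Let $N\to Y$ be the principal $\Gm^r$-bundle given by line bundles $L_1,\dots,L_r$ on a smooth variety $Y$. The $\Gm^r$-invariant $1$-forms on $N$ form a vector bundle $\cE_N$ on $Y$, and
\begin{equation}\label{eq:EN}
0\to\Omega^1_Y\to\cE_N\to\OO_Y^{r}\to0
\end{equation}
is exact. Up to a constant, its extension class is $(c_1(L_i))\in H^1(Y,\Omega^1_Y)^r$.

Let now $Y=A=\C^g/\Lambda$ be an abelian variety, and compactify $N$ to a $(\mathbb P^1)^r$-bundle. Its logarithmic cotangent bundle is the pull back of $\cE_N$. So the logarithmic tensors on $N$ are the global sections of the bundles $\cE_N^{\otimes m}$.

By the Appell--Humbert theorem, the pull back of $N$ to $\C^g$ has coordinates $(z,t)\in\C^g\times\Gm^r$ in which $\gamma\in\Lambda$ multiplies $t_i$ by a constant times $e^{\pi h_i(z,\gamma)}$. Here $h_i$ is a hermitian form representing $\pm c_1(L_i)$. Let $E$ be the span of the closed forms $dz_j$ and $dt_i/t_i$. For $u\in\C^g$ define an endomorphism of $E$ by
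\[
\nu(u)(dz_j)=0,\qquad \nu(u)(dt_i/t_i)=\pi h_i(dz,u).
\]
The $\nu(u)$ are nilpotent, commute, and are antilinear in $u$.

\begin{lm}\label{lm:const}
The global sections of $\cE_N^{\otimes m}$ are the constant tensors $\tau\in E^{\otimes m}$ killed by all the $\nu(u)$.
\end{lm}

\begin{proof}
A section is a holomorphic map $f\colon\C^g\to E^{\otimes m}$ with $e^{\nu(\gamma)}f(z+\gamma)=f(z)$ for all $\gamma\in\Lambda$. Then $e^{\nu(z)}f(z)$ is periodic, hence bounded. So $f$ has polynomial growth and is a polynomial. Now $e^{\nu(z)}f(z)$ is a bounded polynomial in $z,\bar z$, hence a constant $\tau$. Therefore $f=e^{-\nu(z)}\tau$ is both holomorphic and antiholomorphic, so $f=\tau$ and $\nu(z)\tau=0$. The converse is clear.
\end{proof}

A vector bundle on $A$ is \emph{homogeneous} if it is an iterated extension of elements of $\Pic^0(A)$, and \emph{unipotent} if it is an iterated extension of copies of $\OO_A$. Both classes are closed under kernels and cokernels. Every homogeneous bundle is a direct sum of bundles $\eta\otimes F_\eta$, with $\eta\in\Pic^0(A)$ and $F_\eta$ unipotent \cite[\S4]{Mu}.

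\begin{lm}\label{lm:unip}
If $f\colon Y\to A$ is surjective, $Y$ is a normal projective variety and $F$ is unipotent, then $H^0(A,F)=H^0(Y,f^*F)$.
\end{lm}

\begin{proof}
The trace splits $\OO_A\to f_*\OO_Y$, so $H^1(A,F')\to H^1(Y,f^*F')$ is injective for every vector bundle $F'$. Now use induction on the rank and the five lemma for a sequence $0\to F'\to F\to\OO_A\to0$.
\end{proof}

\subsection{Calabi--Yau pairs}\label{sub:CY}
In this paper a \emph{Calabi--Yau pair} is a projective dlt pair $(X,D)$ such that $D=\sum_{j\in J}D_j$ is reduced, each $D_j$ is $\Q$-Cartier, and $K_X+D\sim0$. In particular $X$ is klt.

The \emph{strata} are $X$ and the irreducible components of the intersections of the $D_j$. Each stratum $Y$ is normal and meets the snc locus. Adjunction gives a dlt pair $(Y,D_Y)$ with $K_Y+D_Y\sim0$, and if $Y$ is minimal then $D_Y=0$ and $Y$ is klt \cite[4.16--4.19]{Ko}.

A quasi-\'etale cover of a dlt pair, with the pulled back boundary, is dlt: it is \'etale over the snc locus, and positive log discrepancies stay positive \cite[5.20]{KM}. The components of the boundary remain $\Q$-Cartier. Indeed $(X,D_j)$ is plt, so the preimage of $D_j$ is a disjoint union of prime divisors \cite[5.20, 5.51]{KM}. Hence quasi-\'etale covers of Calabi--Yau pairs are Calabi--Yau pairs.

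\begin{lm}\label{lm:model}
If $\ol\kappa(V)=0$, there is a projective $\Q$-factorial dlt pair $(X_{\min},D_{\min})$ such that $V^\circ$ and $X_{\min}\setminus D_{\min}$ have isomorphic big open subsets, and some quasi-\'etale cover of $(X_{\min},D_{\min})$ is a Calabi--Yau pair.
\end{lm}

\begin{proof}
By \cite{Go}, the minimal model program with scaling terminates for $\Q$-factorial dlt pairs of numerical dimension $0$. By \eqref{eq:ab} this gives a minimal model $(X_{\min},D_{\min})$ of $(X_0,D_0)$, with numerically trivial log canonical divisor.

Let $\Theta$ be the unique effective $\Q$-divisor with $\Theta\sim_\Q K_{X_0}+D_0$. Its image in $X_{\min}$ is numerically trivial, hence zero, so $K_{X_{\min}}+D_{\min}\sim_\Q0$. Discrepancies of contracted divisors increase strictly, so the contracted divisors are exactly the components of $\Theta$. No divisor is extracted, and the first claim follows. For the second, take the index one cover.
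\end{proof}

Let $(X,D)$ be a Calabi--Yau pair. We call an open subset of its snc locus \emph{large} if it meets every stratum in a big open set. Thus a large open set contains the strata of dimension $\le1$. The next lemma is modelled on the treatment of one-dimensional strata in \cite[\S4]{NXY}.

\begin{lm}\label{lm:snc}
The snc locus of a Calabi--Yau pair is large.
\end{lm}

\begin{proof}
Let $Y$ be a component of $D_1\cap\dots\cap D_k$ and let $p$ be a codimension $1$ point of $Y$. If another $D_j$ contains $p$, then $p$ is the generic point of a stratum and we are done. Otherwise shrink $X$ around $p$ so that $D=D_1+\dots+D_k$ and a multiple of each $D_i$ is principal. Extracting roots of the equations gives a Galois quasi-\'etale cover $X'\to X$ on which the preimages $D_i'$ are Cartier.

Let $p'$ lie over $p$. As $X'$ is klt, the complete intersection $Y':=\bigcap D'_i$ is Cohen--Macaulay. It is generically reduced, hence reduced. It is a disjoint union of minimal strata of a dlt pair, hence normal, and so it is regular at $p'$. Therefore $(X',\sum D'_i)$ is snc at $p'$.

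Let $g$ be in the inertia group of $p'$. It fixes pointwise a divisor of $Y'$. It also preserves a generator of $\omega_{Y'}$ at $p'$, namely the residue of the pull back of a generator of $\OO_X(K_X+D)$. Having finite order, $g$ is the identity on the component of $Y'$ through $p'$. The cover is \'etale over the generic point of $Y$, so $g=1$. Thus the cover is \'etale at $p'$, and $(X,D)$ is snc at $p$.
\end{proof}

\subsection{Bundles that are semistable on all strata}\label{sub:cat}
Fix an ample divisor on $X$; on covers we use its pull back. Let $\cC(X)$ be the category of vector bundles, each defined on some large open set, whose restriction to every stratum of positive dimension is semistable of degree $0$. Morphisms are bundle maps defined on a large open set. In characteristic $0$ this class is closed under duals, extensions, tensor products and pull back by quasi-\'etale covers.

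On the snc locus put $\cE:=\Omega^1_X(\log D)$ and $\cT:=\cE^*$.

\begin{lm}\label{lm:rank}
\begin{enumerate}[label=(\alph*)]
\item Every morphism in $\cC(X)$ has constant rank on a large open set, and its kernel, image and cokernel are in $\cC(X)$.
\item Linearly independent sections of an object are pointwise independent on a large open set.
\item $\cE$ is in $\cC(X)$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Restrict the morphism to a stratum $Y$ of positive dimension. Its image has degree $\ge0$, and the saturation of the image has degree $\le0$. So the two agree in codimension $1$. Hence the rank is constant on a big open subset of $Y$, where kernel, image and cokernel are semistable of degree $0$. Each stratum other than $X$ is a divisor in another stratum. By induction on the codimension, the generic rank is therefore the same on all strata.

(b) By (a), $\cC(X)$ is an abelian category in which objects have finite length and line bundles are simple. So a subobject of $\OO^h$ is spanned by constant vectors. Apply this to the kernel of the evaluation map.

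(c) For an snc pair with pseudo-effective log canonical divisor, every torsion free quotient of the logarithmic cotangent bundle has pseudo-effective determinant \cite{CP}. Applied to a log resolution of $(Y,D_Y)$ with reduced total boundary, this shows that $\Omega^1_Y(\log D_Y)$ is semistable of degree $0$. Finally, $\cE|_Y$ is an extension of a trivial bundle by $\Omega^1_Y(\log D_Y)$.
\end{proof}

Since $X$ has rational singularities, the Albanese map of a resolution descends to a morphism $a\colon X\to A$.

\begin{lm}\label{lm:alb}
The map $a$ is surjective with connected fibres and smooth in codimension $1$, and every $D_j$ dominates $A$. The functor $a^*$ from homogeneous bundles to $\cC(X)$ is exact and fully faithful, and its image is closed under subobjects and quotients.
\end{lm}

\begin{proof}
We have $\ol\kappa(X_\reg\setminus D)=0$, and $A$ is the quotient of the quasi-Albanese variety by its torus. So Kawamata's theorem shows that $a$ is surjective with connected fibres, and full faithfulness follows. By Lemma \ref{lm:rank}(b), $a^*\Omega^1_A\to\cE$ is injective on fibres over a large open set. It factors through $\Omega^1_X$, and along $D_j$ through $\Omega^1_{D_j}$. This gives smoothness in codimension $1$ and the claim on $D_j$.

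A nonzero subobject of $a^*F$ contains a simple object, which must be of the form $a^*\eta$ with $\eta\in\Pic^0(A)$. The inclusion $a^*\eta\subset a^*F$ comes from $A$. Divide by it and use induction on the rank.
\end{proof}

The category $\cC(X)$ is Tannakian over $\C$, the generic fibre being a fibre functor. By \cite[6.20]{De}, the Tannakian subcategory generated by an object $\cG$ is the category of representations of a complex linear algebraic group, which we call the \emph{group of $\cG$}. In this language we recall the Bochner principle for klt varieties.

\begin{theorem}[{\cite[Theorems A, B, Proposition D, \S8]{GGK}}]\label{thm:GGK}
Let $Y$ be klt and projective with $K_Y\sim0$. There is a quasi-\'etale cover $A_0\times Y'\to Y$, with $A_0$ abelian and $(Y',0)$ a Calabi--Yau pair of irregularity $0$, such that the group of $\Omega^1_{Y'}$ is a product of groups $SL(n_i)$ and $Sp(n_i)$, $n_i\ge2$, acting on the sum of their standard representations.
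\end{theorem}

In \cite{GGK} this is stated for the holonomy group of a singular Ricci-flat metric. It is also shown there that the tensor bundles are polystable, and that their holomorphic sections are the parallel ones. So the group of $\Omega^1_{Y'}$ is reductive and has the same invariant tensors as the complexified holonomy group, and the two coincide.

We also use the extension theorem \cite[Theorem 1.4]{GKKP}: a regular differential form on the smooth locus of a klt variety extends regularly to any resolution.

\section{Proof of Theorem \ref{thm:A}}

Let $(X,D)$ be a Calabi--Yau pair of dimension $n\ge2$ and let $s$ be a rigid section of $\cE^{\otimes m}$. Its support $\cW_s\subset\cE$ is the sum of the images of the $m$ contraction maps $\cT^{\otimes(m-1)}\to\cE$, so it is an object of $\cC(X)$. By Lemma \ref{lm:rigid}, rigidity means that the map
\begin{equation}\label{eq:symbol}
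\Sym^{k-1}\cT\otimes\cT^{\otimes m}\longrightarrow\Sym^k\cT\otimes\cW_s
\end{equation}
induced by $\sigma_s$ is generically surjective for some $k$. By Lemma \ref{lm:rank}, there is a large open set on which $s$ is pointwise rigid with support $\cW_s$. In particular $s$ is rigid at the general point of every stratum.

We first describe $s$ along a minimal stratum. From this we deduce that, on a cover, $\cW_s$ comes from the Albanese variety. Then we construct $N$.

\subsection{Restriction to a minimal stratum}

\begin{prop}\label{prop:frame}
Let $Y$ be a minimal stratum. Near a general point of $Y$, the bundle $\cE$ has an analytic frame of closed logarithmic forms in which the coefficients of $s$ are constant along $Y$.
\end{prop}

\begin{proof}
Let $D_1,\dots,D_l$ be the components containing $Y$, with local equations $x_i$. On the part of $Y$ in the snc locus, let $N_Y$ be the principal $\Gm^l$-bundle of the normal bundles $\OO(D_i)|_Y$. Each $x_i$ induces a fibre coordinate $t_i$, and $dx_i/x_i\mapsto dt_i/t_i$ gives a canonical isomorphism $\cE|_Y\cong\cE_{N_Y}$. A closed local section of $\cE_{N_Y}$ has the form $\sum c_i\,dt_i/t_i+df$ with constant $c_i$, so it lifts to a closed logarithmic form on $X$. It is therefore enough to find a closed frame of $\cE_{N_Y}$ in which $s|_Y$ is constant.

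Pull back to the cover $A_0\times Y'$ of Theorem \ref{thm:GGK}. The line bundles and the tensor extend to $A_0\times Y'_\reg$. Since $Y'$ has irregularity $0$, the line bundles are products $L_i\boxtimes L'_i$. The $L'_i$ are $\Q$-Cartier on $Y'$, and a numerically trivial combination of them is torsion. We may replace $N_Y$ by an isogenous bundle, which changes neither $\cE_{N_Y}$ nor its closed sections. So we may assume that $L'_1,\dots,L'_r$ are trivial and that $L'_{r+1},\dots,L'_l$ are numerically independent.

Let $N_0\to A_0$ be the torus bundle of $L_1,\dots,L_r$. For general $z\in A_0$, the restriction of $\cE_{N_Y}$ to $\{z\}\times Y'_\reg$ is
\[
\cG=(\cE_{N_0}(z)\otimes\OO)\oplus\cE',\qquad 0\to\Omega^1_{Y'}\to\cE'\to\OO^{\,l-r}\to0,
\]
where $\cE'$ is the extension \eqref{eq:EN} for $L'_{r+1},\dots,L'_l$. By the Hodge index theorem, a nontrivial combination of these classes has nonzero degree on some complete intersection curve in $Y'_\reg$. So the connecting map $\C^{l-r}\to H^1(Y'_\reg,\Omega^1)$ is injective. As $H^0(Y'_\reg,\Omega^1)=0$, we get $H^0(\cG)=\cE_{N_0}(z)$.

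We claim that the support of $s$ in $\cG$ is a trivial bundle. We may assume $\dim Y'>0$. Let $H$ be the group of $\cG\in\cC(Y')$, and let $\Omega\subset E$ be the representations corresponding to $\Omega^1_{Y'}\subset\cG$. The section $s$ corresponds to an $H$-invariant tensor $\tau\in E^{\otimes m}$, with support $W$. It is rigid, because a fibre functor preserves the surjectivity of \eqref{eq:symbol}.

The group $H$ acts trivially on $E/\Omega$. Hence it is an extension of the group $G$ of $\Omega^1_{Y'}$ by a unipotent group. By the Levi decomposition $G$ lifts to a subgroup of $H$, under which $E$ is the sum of $\Omega$ and a trivial representation. By Theorem \ref{thm:GGK}, this subgroup is generated by transvections of $E$. They fix $\tau$, so by rigidity $G$ acts trivially on $W$. Thus $W\cap\Omega\subset\Omega^G=0$, and $W$ embeds in the trivial $H$-module $E/\Omega$. This proves the claim.

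The support is therefore spanned by global sections, and lies in $\cE_{N_0}(z)\otimes\OO$. So $s|_Y$ pulls back to a section of the inverse image of $\cE_{N_0}^{\otimes m}$, and such a section comes from $A_0$. By Lemma \ref{lm:const} it is constant in a closed frame of $\cE_{N_0}$. Complete this frame by the $dt_i/t_i$ with $i>r$ and by the differentials of local coordinates on $Y'$.
\end{proof}

\subsection{A logarithmic connection}

\begin{prop}\label{prop:conn}
The support $\cW_s$ is a subobject of an object $\cK$ of $\cC(X)$ that has an integrable logarithmic connection with nilpotent residues.
\end{prop}

\begin{proof}
On the snc locus, let $\cD$ be the sheaf of differential operators generated by $\OO$ and $\cT$, and let $\cD_k$ be its part of order $\le k$. For $\cG$ in $\cC(X)$, we view $\cD_k\otimes\cG$ as the sheaf of logarithmic differential operators $\cG^*\to\OO$ of order $\le k$, with $\OO$ acting on the left. It is filtered with quotients $\Sym^i\cT\otimes\cG$, so it is in $\cC(X)$.

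The Lie derivative $v\mapsto \mathcal L_vs$ is a logarithmic operator $\cT\to\cE^{\otimes m}$ of order $1$. Composition with it is a map of left $\cD$-modules $\Phi\colon\cD\otimes\cT^{\otimes m}\to\cD\otimes\cE$. It restricts to morphisms
\[
\Phi_k\colon\cD_{k-1}\otimes\cT^{\otimes m}\longrightarrow\cD_k\otimes\cE
\]
in $\cC(X)$. Let $\cK_k$ be the image of $\cD_k\otimes\cW_s$ in the cokernel of $\Phi_k$. We obtain a sequence $\cW_s=\cK_0\to\cK_1\to\cdots$ in $\cC(X)$.

By Lemma \ref{lm:rank}, we can compute this sequence on the fibres at a very general point $y$ of a minimal stratum $Y$. Let $e_1,\dots,e_n$ be the frame of Proposition \ref{prop:frame}. Since the $e_i$ are closed, the dual vector fields $\partial_i$ commute. For $v=\sum v_i\partial_i$ and $s=\sum s_Ie_I$ we have
\[
\mathcal L_vs=\sum_{i,j}\partial_j(v_i)\,(e_j\otimes\partial_i)s+\sum_I v(s_I)\,e_I .
\]
The $s_I$ are constant modulo the ideal of $Y$, and logarithmic vector fields preserve this ideal. Put $\tau:=s(y)$, with support $W$, and identify the fibre of $\cD$ at $y$ with $R=\C[\partial_1,\dots,\partial_n]$. It follows that the fibre of $\Phi$ at $y$ sends $\partial^\alpha\otimes\phi$ to $\partial^\alpha\sigma_\tau(\phi)$. In the same way, $\cW_s$ is generated by sections whose coefficients are constant along $Y$, so the fibre of $\cD_k\otimes\cW_s$ is $R_{\le k}\otimes W$. Hence
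\[
\cK_k(y)=(Q_\tau)_{\le k}.
\]
Since $\tau$ is rigid, all the maps $\cK_k\to\cK_{k+1}$ are injective, and they are isomorphisms for $k\gg0$.

Fix such a $k$ and put $\cK:=\cK_k$. Left multiplication by logarithmic vector fields maps $\cK_k$ to $\cK_{k+1}$. On a large open set where $\cK_k\cong\cK_{k+1}\cong\cK_{k+2}$, this defines an integrable logarithmic connection on $\cK$.

Given $D_j$, choose $Y\subset D_j$. The residue along $D_j$ is the action of $x_j\partial/\partial x_j$. On $\cK(y)=Q_\tau$ this is multiplication by an element of degree $1$ of $R$, so it is nilpotent. The coefficients of the characteristic polynomial of the residue are regular functions on a big open subset of $D_j$, hence constant. So the residue is nilpotent everywhere.
\end{proof}

\subsection{Choice of the cover}

\begin{prop}\label{prop:flat}
After a quasi-\'etale cover, $\cW_s$ is the pull back of a homogeneous bundle on the Albanese variety.
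\end{prop}

\begin{proof}
By Lemma \ref{lm:alb} it is enough to prove this for $\cK$, which we extend to a reflexive sheaf on $X$. Let $S$ be a general complete intersection surface for our polarization. It has quotient singularities. The connection is defined on a large open set, so it is defined on $S$ outside finitely many points, none of which lies on $D$. At such a point the punctured local uniformization of $S$ is simply connected. So the bundle and its connection extend regularly to the uniformization.

The orbifold Chern classes of $\cK|_S$ are computed from its reflexive pull back to a finite cover of $S$ that factors locally through the uniformizations \cite[\S2]{LT}. On a log resolution of this cover we get a vector bundle with an integrable logarithmic connection. Its residues are sums of commuting nilpotent endomorphisms. The rational Chern classes of such a bundle vanish \cite[Appendix B]{EV}.

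By \cite[Theorem 1.4]{LT}, a semistable reflexive sheaf on a klt projective variety whose first two orbifold Chern characters have degree $0$ becomes locally free and flat on a quasi-\'etale cover. So we may assume that the bundle $\cK$ is given by a linear representation of $\pi_1(X)$.

Let $\widetilde X$ be a resolution of $X$. By Lemma \ref{lm:rank}(b), no line bundle contained in some $\Omega^p_{\widetilde X}$ has positive Iitaka dimension. Hence $\widetilde X$ is special, and the linear representations of its fundamental group have virtually abelian image \cite[Theorems 2.27, 7.8]{Ca}. The map $\pi_1(\widetilde X)\to\pi_1(X)$ is onto. So after an \'etale cover of $X$ our representation has torsion free abelian image, and it factors through $\pi_1(A)$. Since $\pi_1(A)$ is abelian, the resulting flat bundle on $A$ is homogeneous.
\end{proof}

Let $\cW_X\subset\cE$ be the sum of the supports of all rigid tensors. Finitely many of them suffice.

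\begin{prop}\label{prop:cover}
There is a quasi-\'etale cover of $X$ such that, on it and on all its quasi-\'etale covers $X'$, the bundle $\cW_{X'}$ is the pull back of a unipotent bundle on the Albanese variety.
\end{prop}

\begin{proof}
Replace $X$ by a cover on which the rank of $\cW_X$ is maximal. Then $\cW_{X'}$ is the pull back of $\cW_X$ for every further cover. By Proposition \ref{prop:flat} and Lemma \ref{lm:alb}, we may assume that $\cW_X=a^*\bigoplus\eta\otimes F_\eta$ with $F_\eta\neq0$ unipotent. It suffices to show that each $\eta$ is torsion, for then an \'etale cover trivializes them all.

There is a nonzero map $a^*\eta\to\cE$. If its residue along some $D_j$ is nonzero, then $a^*\eta|_{D_j}$ is trivial, and $\eta$ is torsion because $D_j$ dominates $A$. Otherwise, by the extension theorem, $\eta$ belongs to
\[
\Sigma:=\{\theta\in\Pic^0(\widetilde X): H^0(\widetilde X,\Omega^1\otimes\theta^{-1})\ne0\}.
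\]
This set is finite, since distinct elements give non-isomorphic composition factors of $\cE$. By \cite{Si} it is a union of torsion translates of abelian subvarieties. So $\eta$ is torsion.
\end{proof}

\subsection{The torus bundle}\label{sub:N}
From now on $X$ is as in Proposition \ref{prop:cover}. Let $M$ be the lattice of divisors $B$ supported on $D$ such that $\OO_X(B)$ is the pull back of a line bundle on $A$. This line bundle is $L_B:=a_*\OO_X(B)$. Put
\[
N:=\Spec_A\bigoplus_{B\in M}L_B .
\]
This is a torus bundle with character lattice $M$. The local sections of $L_B$ are regular functions away from $D$, and they define a morphism $b\colon X\setminus D\to N$ over $A$. The construction is equivariant for the automorphisms of $(X,D)$.

\begin{prop}\label{prop:N}
The differential $db\colon a^*\cE_N\to\cE$ is injective in $\cC(X)$, and its image contains $\cW_X$.
\end{prop}

\begin{proof}
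By Lemma \ref{lm:alb} the kernel comes from a unipotent subbundle of $\cE_N$. If nonzero, it has a global section $\omega\ne0$. The image of $\omega$ in $M\otimes\C\subset\C^J$ is, up to sign, the vector of residues of $b^*\omega=0$. So $\omega$ is a $1$-form on $A$ with $a^*\omega=0$, which is absurd.

Write $\cW_X+a^*\cE_N=a^*F$, with $F\supset\cE_N$ unipotent. By Lemma \ref{lm:unip}, applied to $F^*$ and $D_j\to A$, the residues along the $D_j$ come from a map
\[\res\colon F/\Omega^1_A\to\OO_A^J.\]
Let $w$ be a global section of $F/\Omega^1_A$ and put $(c_j):=\res(w)\in\C^J$. Choose local lifts $w_\alpha$ of $w$ to $F$, and let $\theta\in H^1(A,\Omega^1_A)$ be the class of the cocycle $w_\alpha-w_\beta$. Let $\mu\colon\widetilde X\to X$ be a resolution and $\tilde a:=a\circ\mu$. If $f_j$ is a local equation of a Cartier multiple $eD_j$, then
\[
w_\alpha-\frac1e\sum_j c_j\frac{df_j}{f_j}
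\]
has no poles on $X_\reg$, so it is regular on $\widetilde X$ by the extension theorem. Hence, up to a fixed nonzero constant,
\begin{equation}\label{eq:class}
\tilde a^*\theta=\sum_j c_j\,[\mu^*D_j]\quad\text{in }H^1(\widetilde X,\Omega^1).
\end{equation}

The map $\tilde a^*$ is injective on cohomology. So if all $c_j$ vanish, then $\theta=0$ and $w$ lifts to a global section of $F$. This is a regular $1$-form on $\widetilde X$, hence comes from $A$, and $w=0$. Thus the unipotent bundle $\ker(\res)$ has no sections and is zero. It follows that $F/\Omega^1_A$ is a trivial bundle. By \eqref{eq:class} its rank is at most the dimension of
\[
C:=\Big\{c\in\C^J:\ \sum c_j[\mu^*D_j]\in\tilde a^*H^2(A,\C)\Big\}.
\]
The space $C$ is defined over $\Q$. If $c\in C$ is rational, the corresponding class on $A$ is rational of type $(1,1)$. Since $\Pic^0(\widetilde X)=\tilde a^*\Pic^0(A)$, a multiple of $\sum c_jD_j$ lies in $M$. Hence $C=M\otimes\C$, and $F=\cE_N$ by comparison of ranks.
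\end{proof}

In particular $b$ is dominant and smooth in codimension $1$.

\begin{prop}\label{prop:fib}
The general fibre of $b$ is irreducible, and every prime divisor of $N$ is dominated by a divisor of $X\setminus D$.
\end{prop}

\begin{proof}
Let $X_z$ be a very general fibre of $a$ and put $U:=(X_z)_\reg\setminus D$, so that $\ol\kappa(U)=0$. The map from $U$ to the torus $N_z$ is, up to translation, $a_U$ followed by a surjective homomorphism $A(U)\to N_z$. By Kawamata's theorem, the first claim holds if the kernel of this homomorphism is connected.

Suppose it is not. Then the homomorphism factors through a nontrivial isogeny of tori. So some primitive character $B\in M$ becomes a $d$-th power on $U$, with $d>1$. All the $D_j$ dominate $A$, so $B=dB'$ with $B'$ integral and $B'|_{X_z}\sim0$. There are only countably many divisors supported on $D$ and $z$ is very general, so $B'$ is linearly equivalent to a vertical divisor $B''$. A rational function with vertical divisor comes from $A$, hence $dB''=a^*\Delta$ for a divisor $\Delta$ on $A$. Since $a$ is surjective and smooth in codimension $1$, the coefficients of $\Delta$ are divisible by $d$. Then $B'\in M$, contradicting the primitivity of $B$.

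For the second claim, fix $j$. Let $M_j\subset M$ consist of the divisors in which $D_j$ does not appear, and let $N_j$ be the corresponding quotient of $N$. The map $X\dashrightarrow N_j$ is defined at the generic point of $D_j$. There $a^*\cE_{N_j}|_{D_j}\to\cE|_{D_j}$ is injective, by Proposition \ref{prop:N} and Lemma \ref{lm:rank}, and it takes values in $\Omega^1_{D_j}$. So $D_j$ dominates $N_j$, and nonzero rational functions on $N_j$ have order $0$ along $D_j$.

A prime divisor $H$ of $N$ is the zero divisor of a section $f=\sum_B f_B$ of the pull back of a line bundle $L$ on $A$, with $f_B\in H^0(A,L\otimes L_B)$. The terms of least order along $D_j$ belong to a single coset of $M_j$. Their sum is one of them times a nonzero rational function on $N_j$. Therefore
\[
\ord_{D_j}b^*f=\min_B\ \ord_{D_j}b^*f_B\qquad\text{for all }j.
\]
Suppose that $b^{-1}(H)$ is empty. Then each $b^*(f_B/f)$ has no poles on $X$, so $f_B/f$ is constant. Hence $f$ has a single term, and $H$ is the preimage of a divisor of $A$. The preimage of this divisor in $X$ is nonzero and vertical, so it is not contained in $D$, a contradiction. Thus $b^{-1}(H)$ is a nonzero divisor. It dominates $H$ because $b$ is smooth in codimension $1$.
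\end{proof}

\subsection{Conclusion of the proof}
Assume $\ol\kappa(V)=0$. By Lemma \ref{lm:model} and Proposition \ref{prop:cover}, after taking a Galois closure we have a Galois quasi-\'etale cover $X\to X_{\min}$, with group $\Gamma$, to which \S\ref{sub:N} applies. Let $V'$ be the normalization of $V^\circ$ in $\C(X)$. It is \'etale over $V^\circ$ by purity, and $V'$ and $X\setminus D$ have a common big open subset.

The map $b$ extends from this subset to $V'$. Indeed, a rational map from a smooth variety to $A$ is a morphism, and a trivialization of a line bundle extends across codimension $2$. Part (i) now follows from Propositions \ref{prop:N} and \ref{prop:fib}.

A logarithmic tensor on $V'$ has at most logarithmic poles along every divisor of every birational model. So it gives a section of $\cE^{\otimes m}$. If it is rigid, it lies in $a^*\cE_N^{\otimes m}$ by Proposition \ref{prop:N}, and it comes from $H^0(A,\cE_N^{\otimes m})$. This proves (ii).

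If $\dim N=n$, then $b$ is a birational morphism of smooth varieties whose Jacobian does not vanish on any divisor. So it is \'etale, hence an open immersion. \qed

\section{Proof of Theorem \ref{thm:B} and examples}

\subsection{Proof of Theorem \ref{thm:B}}
(i) By Lemma \ref{lm:rigid} the tensor is rigid, with support of dimension $n$. Its pull back to $V'$ comes from $N$, so $\dim N=n$. By Theorem \ref{thm:A} we get $V'=N\setminus Z$ with $Z$ of codimension $\ge2$. Note that in this case $\cE=a^*\cE_N$, so all logarithmic tensors on $V'$ come from $N$.

\smallskip
(ii) Let $s_1,\dots,s_h$ be linearly independent logarithmic tensors of type $\lambda$, with $h>c_\lambda(n)$. By Lemma \ref{lm:rank}(b) their values at a general point are independent, so no transvection fixes them all. A unipotent map that fixes a product of nonzero tensors fixes each factor. Hence (i) applies to $s_1\otimes\dots\otimes s_h$.

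By Lemma \ref{lm:const}, the $s_i$ are now elements of $S_\lambda E$ killed by every $\nu(u)$. Suppose $\nu(u)\ne0$. The closure of the conjugacy class of a nonzero nilpotent endomorphism contains the nilpotents of rank one. By semicontinuity, the kernel of $\nu(u)$ on $S_\lambda E$ has dimension at most $c_\lambda(n)$, a contradiction. So all the forms $h_i$ vanish. The line bundles defining $N$ are then in $\Pic^0(A)$, and $N$ is quasi-abelian.

\smallskip
(iii) Every automorphism of the variety $N$ is a group automorphism followed by a translation. Dividing by the translations in $\Gamma$, we may assume that $\Gamma$ acts faithfully on the space $E$ of invariant $1$-forms. The logarithmic $k$-forms of $V$ embed in $(\bigwedge^kE)^\Gamma$.

Suppose that $g\in\Gamma$ has an eigenbasis $e_1,\dots,e_n$ in which $e_1$ and $e_2$ have different eigenvalues. For each $I\subset\{3,\dots,n\}$ with $k-1$ elements, at most one of $e_1\wedge e_I$ and $e_2\wedge e_I$ is fixed by $g$. So the fixed space has codimension at least $\binom{n-2}{k-1}$, against the hypothesis. Thus $\Gamma$ consists of scalars $\zeta$ with $\zeta^k=1$. They preserve the nonzero discrete subgroup $\pi_1(N)\subset E^*$, so their order is $1,2,3,4$ or $6$. \qed

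\medskip
For $k=1$ we get $V^\circ=N\setminus Z$ with $N$ quasi-abelian. Then $a_V$ induces a birational homomorphism $N\to A(V)$, that is, an isomorphism. So $a_V$ has a section over $N\setminus Z$ with dense image, and is an isomorphism there. This is the theorem of \cite{MPT}.

\subsection{Proof of Corollary \ref{cor:C}}
(i) If $V^\circ$ has a nonzero logarithmic symmetric differential, then $\dim N>0$ in Theorem \ref{thm:A}. Either $\dim A>0$ or $N$ is a torus, so $\ol q(V')\ge\ol q(N)>0$. Conversely, take the product of the conjugates of a nonzero logarithmic $1$-form on a Galois cover.

(ii) The varieties $V^\circ$ and $V'=N\setminus Z$ are affine. The complement of an affine open set has pure codimension $1$, so $Z=\emptyset$. Then $A$ is the quotient of an affine variety by a torus, hence affine, hence a point. \qed

\subsection{Sharpness}\label{sub:ex}

\begin{ex}
Let $S=\{xy=1+t,\ t\ne0\}$, the complement of a conic and a transverse line in $\mathbb P^2$. Let $V=S\times\Gm^{n-2}$, with coordinates $u_i$ on the torus. Then $\ol\kappa(V)=0$ and $V^\circ=V$. On $\{x\ne0\}$ we have the frame
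\[
\alpha=dt/t,\qquad\beta=dx/x,\qquad du_i/u_i .
\]
Replacing $\beta$ by $-dy/y=\beta-\frac t{1+t}\alpha$ gives a frame on $\{y\ne0\}$. Let $v$ be the vector dual to $\beta$ in the first frame, and let $\tau$ be a constant tensor fixed by the transvection $g=1+\alpha\otimes v$. Then $\tau$ has the same expression in both frames. So it is regular outside codimension $2$, and it is a logarithmic tensor on $V$. All transvections are conjugate. Hence every type of tensor fixed by a transvection occurs on $V$, and $\ol P_\lambda(V)\ge c_\lambda(n)$ for all $\lambda$.

The affine lines $\{y=0,\ u=\text{const}\}$ are tangent to $v$. They lift to every finite \'etale cover of $V$, and every morphism to a torus bundle contracts them. So $V$ is not of the form $(N\setminus Z)/\Gamma$, and the hypotheses of Theorem \ref{thm:B}(i) and (ii) cannot be weakened. Moreover, if $g$ is not the identity on the support of $\tau$, then $v$ does not annihilate this support. In that case $\tau$ does not come from a torus bundle on any finite \'etale cover. Thus Theorem \ref{thm:A}(ii) fails for every non-rigid type.
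\end{ex}

\begin{ex}
Let $A$ be the square of an elliptic curve. Let $N\to A$ be given by the pull backs of an ample line bundle under $z_1$, $z_2$ and $z_3:=z_1+z_2$. Then $\dim N=5$, $\ol\kappa(N)=0$ and $\ol q(N)=2$. Here $\nu(u)(dt_i/t_i)=c\,\bar u_i\,dz_i$ for a constant $c$, with $u_3=u_1+u_2$. By Lemma \ref{lm:const},
\[
\frac{dt_1}{t_1}\,dz_2\,dz_3+\frac{dt_2}{t_2}\,dz_1\,dz_3-\frac{dt_3}{t_3}\,dz_1\,dz_2
\]
is a logarithmic symmetric differential on $N$. Its five partial derivatives are linearly independent, so its support has dimension $5$. The group $\pi_1(N)$ is torsion free, nilpotent and non-abelian, hence not virtually abelian. So in Theorem \ref{thm:B}(i) one cannot require $N$ to be quasi-abelian.
\end{ex}

\begin{ex}
The surface $V=\{x^2y=1+t,\ t\ne0\}$ contains the torus $\{x\neq0\}$ and carries the logarithmic form $\frac{dx}x\wedge\frac{dt}t$, which vanishes along $\{x=0\}$. So $\ol\kappa(V)=0$ and $V^\circ=\Gm^2$. The differentials $(\frac{dt}t)^2$ and $\frac{dt}t\frac{dx}x$ are regular on $V$. Hence $\ol P_{(2)}(V)>c_{(2)}(2)=1$, and Theorem \ref{thm:B}(ii) applies although $\ol q(V)=1$. Since $\{x=0\}$ is an affine line, $V^\circ$ cannot be replaced by $V$ in the conclusion.
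\end{ex}

\end{document}
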